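# Extinction of concave flames in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

## 1. The main result

We determine, up to a logarithm, how a concave flame dies out in any dimension, and we remove the logarithm in several cases.

The flame propagation problem of Caffarelli–Vázquez [5] is
$$u_t=\Delta u\ \text{ in }\Omega_t=\{u(\cdot,t)>0\}\subset\mathbb R^n,\qquad u=0,\ \ |\nabla u|=1\ \text{ on }\partial\Omega_t. \tag{1}$$
By a *concave flame* we mean a solution on $0\le t<T$, smooth up to the free boundary, such that each $\Omega_t$ is bounded and convex, each $u(\cdot,t)$ is concave, and $\max u(\cdot,t)\to0$ as $t\to T$. Daskalopoulos–Lee [7] showed that smooth, strictly concave, compatible initial data produce such solutions (see also Petrosyan [16]). Write $\tau=T-t$.

Let $\mathcal L=\Delta-\frac12y\cdot\nabla$ and $d\gamma=e^{-|y|^2/4}dy$, with the same weight on hypersurfaces. A *profile* is a positive concave function $U$ on a convex domain $\Omega\subset\mathbb R^d$, smooth up to $\partial\Omega$, with $\mathcal LU+\frac12U=0$ in $\Omega$ and $U=0$, $|\nabla U|=1$ on $\partial\Omega$. It is *compact* if $\Omega$ is bounded.

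**Main Theorem.** *Let $u$ be a concave flame in $\mathbb R^n$, $n\ge2$. Then $\Omega_t$ shrinks to a point $x_0$. There are $c,C>0$, depending on $u$, such that for $T/2\le t<T$, with $L=\log(eT/\tau)$,*
$$c\sqrt\tau\le u(x_0,t)\le\max u(\cdot,t)\le C\sqrt\tau,\qquad B_{c\sqrt\tau}(x_0)\subset\Omega_t\subset B_{C\sqrt{\tau L}}(x_0),\qquad |D^2u|\le C\sqrt{L/\tau}.$$
*Along a subsequence of any sequence $t\to T$, the functions $\tau^{-1/2}u(x_0+\sqrt\tau\,y,t)$ converge locally smoothly, up to the free boundary, to a compact profile in $d$ variables, $1\le d\le n$, extended trivially in the other $n-d$ variables.*

**The sharp estimate.** *Suppose in addition that one of the following holds:*

*(a) $n\le3$;*

*(b) $n\le5$ and $u(-x,t)=u(x,t)$;*

*(c) every compact profile in fewer than $n$ variables is radial.*

*Then the logarithm can be dropped, $c\,\tau^{-1/2}I\le-D^2u\le C\tau^{-1/2}I$, and $d=n$ for every limit.*

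Self-similar extinction was proved by Hilhorst–Hulshof [11] for $n=1$, and by Galaktionov–Hulshof–Vázquez [9] for radial solutions. Brauner–Hulshof–Lunardi [3] proved that the radial profile is stable, and Abrams–Choi [1] treated a class of angularly periodic data. Liu–Munoz–Zhao [15] obtained self-similar limits under the assumption $|D^2u|\le C\tau^{-1/2}$. They ask whether the radial profile is the only one with compact convex support. By (c), a positive answer would now imply that every concave flame, in every dimension, vanishes at a round point.

The pinching argument of Huisken [12] is not available here, because the boundary derivative of the pinching ratio has the wrong sign. We compensate with a Harnack inequality of Hamilton's type [10], which we prove by Andrews' support function method [2]. Our test function is related to that of Brendle–Choi–Daskalopoulos [4], and our boundary identities have analogues in Freire [8]. As in Cao–Chen–Zhu [6], the Harnack inequality is used together with a noncollapsing estimate, and it turns a diameter bound into a curvature bound.

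**Remark.** We do not remove the logarithm in general, and we do not classify compact profiles. Section 3 shows that the logarithm disappears whenever the lower dimensional profiles satisfy one integral inequality, (16).

## 2. Proof of the Main Theorem

Put
$$v=-u,\qquad p=\nabla v,\qquad W=D^2v\ge0,\qquad V=\operatorname{tr}W=v_t .$$
By convexity $|p|\le1$, and on $\partial\Omega_t$ the outer normal is $\nu=p$. The domains decrease, and we place the origin at a point of $\bigcap_t\overline\Omega_t$. Set $\psi=x\cdot p+u$. Then
$$\nabla\psi=Wx,\qquad(\partial_t-\Delta)\psi=-2V,\qquad\psi\ge u(0,t).$$

**Boundary identities.** Near the free boundary we can write $\frac12(|p|^2-1)=av$ with $a$ smooth. Differentiating once and twice gives, on the boundary and for every constant space-time vector $\Xi$,
$$W\nu=a\nu,\qquad\partial_\nu V=aV,\qquad\partial_\nu\psi=a\psi, \tag{2}$$
$$(\partial_\nu-a)\,\partial_\Xi^2v=-|\partial_\Xi p|^2+2\,\partial_\Xi a\,\partial_\Xi v. \tag{3}$$
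Thus, if $e$ is a unit tangent vector with $We=\lambda e$,
$$(\partial_\nu W-aW)(e,e)=-\lambda^2,\qquad(\partial_\nu W-aW)(\nu,\nu)\ge0. \tag{4}$$
The second relation follows from the first by taking the trace and using (2).

For $t>0$ we have $W>0$ on $\overline\Omega_t$. Indeed, $W(e,e)\ge0$ solves the heat equation. An interior zero would make $u(\cdot,t)$ affine, hence zero, on all chords parallel to $e$. At a boundary zero we may take $e$ tangent or normal, and then (4) contradicts Hopf's lemma. After shifting time we assume $W>0$ also at $t=0$.

Now $p$ maps $\overline\Omega_t$ diffeomorphically onto the closed unit ball. We write $\dot V=V_t-W^{-1}(\nabla V,\nabla V)$ for the time derivative of $V$ at fixed $p$.

**The Harnack inequality.** *For $0<t<T$,*
$$\frac{\dot V}{V}>-\frac1{2t},\qquad\theta V<\psi,\qquad\text{where }\theta=2\sqrt t\,(\sqrt T-\sqrt t). \tag{5}$$

*Proof.* As a function of $(p,t)$, $\psi$ is the Legendre transform $\Psi$ of $v$. It satisfies
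$$\Psi_t=-V=-\operatorname{tr}(D^2\Psi)^{-1}\ \text{ in }|p|\le1,\qquad p\cdot D\Psi=\Psi\ \text{ on }|p|=1.$$
Let $\mathcal P=\partial_t-\operatorname{tr}(W^2D^2)$ and $S=D^2\Psi_t$. Then $\mathcal PV=0$ and $\dot V=-\operatorname{tr}(W^2S)$. By Cauchy–Schwarz,
$$\mathcal P\dot V=2\operatorname{tr}(WSWSW)\ge2\dot V^2/V.$$
The ratio $\dot V/V$ satisfies the Neumann condition and is bounded at $t=0$. The maximum principle gives $\dot V/V\ge-1/(2t+\delta)$ for some $\delta>0$.

So $\sqrt t\,V(p,t)$ is strictly increasing. Since $\Psi\ge0$, we get $\Psi(p,t)\ge\int_t^TV(p,t')\,dt'>\theta V$. ∎

Note that $\theta/\tau\to1$ and $\theta'=-1+\theta/2t$.

**The noncollapsing estimate.** *For $T/2\le t<T$,*
$$c\sqrt\tau\le u(0,t)\le\max u(\cdot,t)\le4\sqrt{n\tau},\qquad\psi V\ge c. \tag{6}$$

*Proof.* We write $\tau_j=T-t_j$.

(i) Let $u(x_1,t_0)=M$. The function $(\rho^2-|x-x_1|^2)/\rho$, with $\rho^2=M^2/4-4n(t-t_0)$, is a subsolution of the heat equation. On its support it lies below $u$ at time $t_0$. Its boundary slope is $2$, while $|\nabla u|\le1$, so its support can never touch $\partial\Omega_t$. Hence $\tau_0\ge M^2/16n$, which is the upper bound.

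(ii) Let $r(t)=\operatorname{dist}(0,\partial\Omega_t)$. We claim $r\ge c\sqrt\tau$. Fix $t_0$, put $M=4\sqrt{n\tau_0}$, and let $\sigma$ be the distance to the nearest supporting hyperplane of $\Omega_{t_0}$. Then $u(\cdot,t_0)\le\min(\sigma,M)$. Comparison with the Dirichlet heat flow of this function on the half-line gives, at $t_1=t_0+\tau_0/2$,
$$u\le\min\big((1-\eta)\sigma,M\big),\qquad\eta=1-\operatorname{erf}\sqrt{8n}.$$
With $k=\eta(1-\eta)/M$, the caloric function
$$(1-\eta/2)\,k^{-1}\big(1-e^{-k(\sigma-k(t-t_1))}\big)$$
lies above $u$ at time $t_1$. Its slope on its zero set is less than $1$, so $\partial\Omega_t$ cannot cross that set. Hence $r(t_0)\ge k\tau_0/2$, as claimed.

(iii) On the segment from the nearest boundary point to $0$, the function $u$ starts with slope $1$. Its second derivative there is at least $-V\ge-(|x|+u)/\theta\ge-r/\theta$. So $u$ reaches the value $\frac12\min(r,\theta/r)$ at some point $x$ of the segment. Since $-x\in\Omega_t$, concavity gives
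$$u(0,t)\ge\tfrac14\min(r,\theta/r).$$

(iv) Let $\tau_j=16^{-j}T/2$ and $\mu_j=u(0,t_j)/\sqrt{\tau_j}$. If $\mu_{j+1}$ is small enough, (ii) and (iii) force $\rho:=r(t_{j+1})\ge4\sqrt{n\tau_j}$. On $B_{\rho/2}\times[t_j,t_{j+1}]$ the maximum principle then gives
$$u\ge\tfrac12u(0,t_j)\Big(1-\frac{4|x|^2+8n(t-t_j)}{\rho^2}\Big).$$
Thus $u(0,t_{j+1})\ge u(0,t_j)/4$, that is, $\mu_{j+1}\ge\mu_j$. So $\inf\mu_j>0$. Since $u$ decreases in time, the lower bound for $u(0,t)$ follows.

(v) We now have $\Psi\ge c\sqrt\tau$ on $[T/4,T)$. Given $(p,t)$, define $t_0<t$ by $c\sqrt{\tau_0}=2\psi$. If $t_0\ge T/4$, then (5) gives
$$\psi\le\Psi(p,t_0)-\Psi(p,t)\le2\tau_0V=8\psi^2V/c^2.$$
Otherwise $\psi$ is bounded below, and so is $V$ by (5). ∎

We turn to the smallest eigenvalue of $W$. Put
$$Q=W/V,\qquad g=\nabla\log V,\qquad\mathcal A=\Delta+2g\cdot\nabla .$$
Then $\operatorname{tr}Q=1$ and $(\partial_t-\mathcal A)Q=0$. For a unit vector $e$ let $\omega=Q^{-1}(e,e)$. Set
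$$b=\frac{\theta V}{\psi}\in(0,1),\qquad f=\Big(\frac{\sqrt\theta}{\psi}\Big)^{1/2}\le C,\qquad\Phi=\delta\sqrt b-\delta^2(1-b)f,$$
$$P=\omega-\frac{|x|^2}{2\theta}+\Phi .$$
The bounded term $\Phi$ serves to keep the maximum of $P$ near the origin, which is needed in Section 3.

**The pinching estimate.** *Fix $\delta>0$ small. There is $P_0$ with the following property. If $t\ge T/2$ and $P$ attains its maximum over $(x,e)$ with a value at least $P_0$, then $x\in\Omega_t$ and, at that point,*
$$\theta\,\partial_tP\le C-c\,|x|/\sqrt\theta. \tag{7}$$

*Proof.* At the maximum $e$ is a lowest eigenvector of $Q$, so $\Xi=Q^{-1}e=\omega e$. We keep $e$ fixed when differentiating.

At a boundary point we may choose $e$ tangent or normal. Then (2) and (4) give $\partial_\nu\omega\le V$. There $x\cdot\nu=\psi$, $\partial_\nu b=0$ and $a\le V$, so
$$\partial_\nu P\le V-\frac Vb+\frac{\delta^2}2(1-b)fa<0.$$
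Hence the maximum is interior. Rescale parabolically so that $\theta=1$ at this time.

We have $(\partial_t-\mathcal A)\omega=-2\Gamma$, where $\Gamma=\sum_kQ(\partial_k\Xi,\partial_k\Xi)$. With the symmetric matrix $M=\partial_\Xi W/V$,
$$Q\,\partial_k\Xi=-Me_k+g_ke,\qquad M\Xi=\omega g-\nabla\omega,\qquad\operatorname{tr}M=\Xi\cdot g .$$
Choose a basis with $e_1=e$, and let $\perp$ denote projection onto $e^\perp$. Then
$$(Q\,\partial_1\Xi)^\perp=-\Big(g-\frac{\nabla\omega}\omega\Big)^\perp,\qquad\sum_{k>1}e_k\cdot Q\,\partial_k\Xi=-(\omega-1)g_1-\frac{\partial_1\omega}\omega .$$
Define $G$ by $G^\perp=(g-\nabla\omega/\omega)^\perp$ and $G_1=g_1+\partial_1\omega/(\omega(\omega-1))$. By Cauchy–Schwarz and $\operatorname{tr}Q=1$, for $\omega\ge3$,
$$\Gamma\ge Q^{-1}(G^\perp,G^\perp)+(\omega-1)^2G_1^2\ge Q^{-1}(G,G),\qquad|G-g|\le|\nabla\omega|/\omega .$$
Completing the square and using $0<Q\le I$,
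$$-2\Gamma+2x\cdot G-\tfrac12|x|^2\le-2|G-\tfrac12Qx|^2-\tfrac12|x-Qx|^2. \tag{8}$$

Put $E^2=|g-\frac12x|^2+|x-Qx|^2$. From $\nabla P=0$ we get $|\nabla\omega|\le C(|x|+E)$, while $\omega\ge P_0-C+\frac12|x|^2$. So for large $P_0$ we may replace $G$ by $g$ in (8), at the cost of a bounded term and a small multiple of $E^2$. The term $\frac12(1+\theta')|x|^2$ equals $|x|^2/4t$ in the original variables, so it is bounded. Therefore
$$(\partial_t-\mathcal A)\Big(\omega-\frac{|x|^2}{2\theta}\Big)\le C-\frac18E^2. \tag{9}$$

Next let $\zeta=\nabla\log\psi=bQx$ and $\beta=\nabla\log b=g-\zeta$. Direct calculation gives
$$(\partial_t-\mathcal A)\log b=\theta'+2b-|\beta|^2,\qquad(\partial_t-\mathcal A)\log\psi=-2b-|\zeta|^2-2\beta\cdot\zeta,$$
and hence
$$(\partial_t-\mathcal A)\Phi\le C-\tfrac34\delta\sqrt b\,|\beta|^2-\delta^2f\Big(\tfrac14(1-b)|\zeta|^2+(1-2b)\beta\cdot\zeta\Big). \tag{10}$$
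Here $|\beta-(\frac12-b)x|\le2E$, $|\zeta-bx|\le E$ and $|\zeta|\le b|x|$. In particular
$$|(1-2b)\beta\cdot\zeta|\le2b|\beta|(|\beta|+2E),$$
so this term is absorbed when $\delta$ is small. Adding (9) and (10),
$$(\partial_t-\mathcal A)P\le C-c\Big(\sqrt b\,(\tfrac12-b)^2+fb^2(1-b)\Big)|x|^2 .$$
By (6), $\sqrt b\ge c/\psi$ and $\psi\le|x|+C$. So the bracket is at least $c/(1+|x|)$. Since $\mathcal AP\le0$ at the maximum, (7) follows. ∎

Let $N(t)=\max_{x,e}P$, and let $\bar\omega$ be the largest eigenvalue of $Q^{-1}$. By (7),
$$N(t)\le CL,\qquad\bar\omega\le N(t)+C+\frac{|x|^2}{2\theta}. \tag{11}$$

**The diameter estimate.** *There is $K>1$ with the following property. Let $t_0$ be close to $T$ and $\tau_0=K\tau_1$. If $\bar\omega\le N_*+|x|^2/2\theta$ on $[t_0,t_1]$, with $N_*\ge1$, then*
$$\Omega_{t_1}\subset B_{C\sqrt{N_*\tau_1}}. \tag{12}$$

*Proof.* Put $\ell=\sqrt{8N_*\tau_0}$, and suppose that $\Omega_{t_1}$ contains a point at distance $2e^{2\pi}\ell$ from $0$. On the ray through that point, use the coordinate $r\in[\ell,e^{2\pi}\ell]$. We may assume $\theta\ge\frac45\tau$, so that $\bar\omega\le3r^2/4\tau$ there. Since $-u_{rr}\ge V/\bar\omega$,
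$$u_t\ge\frac{3r^2}{4\tau}\,u_{rr}\qquad(t_0\le t\le t_1).$$
By (6) and concavity, $u\ge c\sqrt{\tau_0}$ on this interval at time $t_0$. The function
$$(\tau/\tau_0)^{3/8}\sqrt{r/\ell}\,\sin\big(\tfrac12\log(r/\ell)\big)$$
solves the corresponding equation and vanishes at both ends. Comparison gives
$$\max u(\cdot,t_1)\ge c\sqrt{\tau_0}\,K^{-3/8}=cK^{1/8}\sqrt{\tau_1}.$$
For large $K$ this contradicts (6). ∎

By (11) and (12), $\Omega_t\subset B_{C\sqrt{\tau L}}$. The inner ball comes from (6) and $|\nabla u|\le1$. By (5) and (6),
$$|D^2u|\le V\le C\,\frac{|x|+\sqrt\tau}{\tau}. \tag{13}$$
This proves all the estimates of the Main Theorem.

**The limits.** By (13), the flows $\lambda^{-1}u(\lambda x,T+\lambda^2t)$ have uniformly bounded $u_t$ and $D^2u$ on compact subsets of $\mathbb R^n\times(-\infty,0)$.

Near a boundary point use the hodograph transform $x_n=Y(x',z,t)$, $z=u$, as in [13]. It gives a uniformly parabolic equation $Y_t=a^{ij}(DY)Y_{ij}$, with $Y_z=(1+|D'Y|^2)^{1/2}$ on $z=0$, and $DY$ is uniformly Hölder continuous. The linear estimates for oblique problems [14], applied first to tangential derivatives, bound all derivatives of $Y$. So subsequences converge locally smoothly up to the free boundary. The limits are nonzero by (6).

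For $\tilde u(y,s)=\tau^{-1/2}u(\sqrt\tau y,t)$ and $s=-\log\tau$, integration by parts gives Weiss' formula [17]:
$$\frac d{ds}\int_{\{\tilde u>0\}}\Big(|\nabla\tilde u|^2+1-\frac12\tilde u^2\Big)d\gamma=-2\int_{\{\tilde u>0\}}\tilde u_s^2\,d\gamma .$$
The energy is bounded below by (6). So every limit is $\sqrt{-t}\,U(x/\sqrt{-t})$ for a profile $U$. Using the same letters for the quantities associated with $U$, we have
$$V=\tfrac12\psi>0,\qquad\mathcal LV=\tfrac12V,\qquad\mathcal Lp=0,\qquad\partial_\nu V=aV,\qquad\partial_\nu p=ap. \tag{14}$$

Suppose $\Omega$ contains a ray with direction $e$. Concavity and positivity of $U$ give $p\cdot e\le0$ throughout $\Omega$. By (14) and Green's formula, $\int V\,p\cdot e\,d\gamma=0$; all terms grow at most polynomially, by (13). Hence $p\cdot e\equiv0$.

Splitting off all such directions leaves a compact profile in $d$ variables. We have $d\ge1$ because $V>0$. This proves the Main Theorem. ∎

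## 3. Proof of the sharp estimate

For a compact profile in $\mathbb R^d$ put $z=y\cdot\nabla V/V$ and
$$J(U)=\int_\Omega(1+z)V^2d\gamma-\int_{\partial\Omega}V^3d\gamma=\int_\Omega V^2\Big(\frac{|y|^2}4+1-\frac d2\Big)d\gamma. \tag{15}$$
The second equality is the divergence theorem for $V^2y$, since $y\cdot\nu=2V$.

**The moment inequality.** *If $d\le2$, or $U$ is radial, or $d\le4$ and $U$ is even, then*
$$J(U)>0. \tag{16}$$

*Proof.* The case $d\le2$ is immediate from (15).

Let $U$ be radial on $B_R$, and put $Z=y\cdot\nabla V$. By (14), $(\mathcal L-\frac12)Z=Z+V$. On the boundary $V=R/2$ and $a=R/2-(d-1)/R$, which gives $\partial_\nu Z-aZ=aV+V^2$. Green's formula for $V$ and $Z$ yields $J=\int_{\partial\Omega}aV^2d\gamma>0$.

Now let $U$ be even. Adding trivial variables multiplies the last integral in (15) by a positive constant, so we may work in $\mathbb R^4$. Put $\sigma=|y|^2$ and $q=-y\cdot\nabla U$. Then $q\ge0$ by evenness and concavity, and $\psi=U+q$.

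The divergence theorem for $U\psi y$, together with $W(y,y)\ge0$, gives
$$\int\Big(U\psi\big(2-\tfrac\sigma4\big)-\tfrac12q\psi\Big)d\gamma\le0 .$$
Next let $\mu=\frac72e^{-\sigma/8}$, so that $m:=\frac12(\mu+\mathcal L\mu)=\frac3{32}\sigma\mu$. Testing the profile equation with $\mu U$, and using $q^2\le\sigma|\nabla U|^2$, gives
$$\int\big(\mu q^2/\sigma-mU^2\big)d\gamma\le0.$$
Add both integrals to $4J=\int\psi^2(\frac\sigma4-1)d\gamma$. The result is
$$4J\ge\int\Big((1-m)U^2+\big(\tfrac\sigma4-\tfrac12\big)Uq+hq^2\Big)d\gamma,\qquad h=\frac\mu\sigma+\frac\sigma4-\frac32 .$$
We have $m\le21/(8e)<1$. The tangent line of $\mu$ at $\sigma=4$ gives $\mu\ge\frac{21}{10}(\frac32-\frac\sigma8)$, so
$$h\ge\frac{63}{20\sigma}+\frac\sigma4-\frac{141}{80}>0.$$
For $\sigma\ge2$ the integrand is therefore positive, since $q\ge0$. For $\sigma\le2$ we have $1-m\ge\frac{11}{32}$ and $h\ge\frac5{16}$. Then $4(1-m)h>\frac14\ge(\frac\sigma4-\frac12)^2$, and the integrand is again positive. ∎

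**The criterion.** *If $N(t)$ is unbounded, then some limit in the Main Theorem has $d<n$ and $J(U)\le0$.*

This implies the sharp estimate. In cases (a), (b) and (c), inequality (16) shows that $N$ is bounded. Then (12) and (13) give $|x|\le C\sqrt\tau$ on $\Omega_t$ and $V\le C/\sqrt\tau$. Finally (6) gives $V\ge c/\sqrt\tau$, and (11) gives $W\ge cVI$.

*Proof of the criterion.* Choose $t_j\to T$ with $N_j=N(t_j)=\max_{[T/2,t_j]}N\to\infty$. By (7), the maximum points satisfy $|x_j|\le C\sqrt{\tau_j}$. Rescale so that $t_j$ becomes $-1$ and $T$ becomes $0$, and pass to a limit.

Write $y=x/\sqrt{|t|}=(y',y'')\in\mathbb R^d\times\mathbb R^{n-d}$, and let $U(y')$ be the compact profile. As shown in Section 2, $U$ is strictly concave up to the boundary. On each fixed interval $[t_0,-1]$, for large $j$,
$$\bar\omega\le N_j+C+|y|^2,\qquad\bar\omega(x_j,-1)\ge N_j-C. \tag{17}$$
In particular $d<n$. We suppose that $J(U)>0$ and derive a contradiction.

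*A barrier.* Define $\alpha>0$ by $J=\alpha\big(4\int_\Omega V^2d\gamma+\int_{\partial\Omega}V^2d\gamma\big)$. By (15), the Neumann problem
$$\mathcal L\chi_0+2\nabla\log V\cdot\nabla\chi_0=1+z-4\alpha\ \text{ in }\Omega,\qquad\partial_\nu\chi_0=V+\alpha\ \text{ on }\partial\Omega$$
is solvable. Extend $\chi_0$ smoothly beyond $\Omega$.

Let $z_*=\max(1+z)$, and fix $\Lambda$ with $\Lambda-1\ge8/\alpha$. With a new small constant $\delta>0$, set
$$\chi=\chi_0(y')+\delta|y''|^4+\alpha\log|t|-z_*\Lambda|t|/|t_0| .$$
Write $g_0=V_t/V$. On the limit flow $2|t|g_0=1+z$. For $\delta$ small, independently of $t_0$, we then have on the limit flow
$$|t|(\partial_t-\mathcal A)\chi\ge-2|t|g_0+2\alpha+\delta|y''|^4+z_*\Lambda\frac{|t|}{|t_0|},\qquad\partial_\nu\chi=V+\frac\alpha{\sqrt{|t|}}. \tag{18}$$

We work in the region $|x|<\rho$, $t_0<t\le-1$, with
$$\varepsilon=\frac1{t-t_0}+\frac{A\rho^2}{(\rho^2-|x|^2)^2}.$$
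In the limit $x\cdot g=z$ is bounded. So we can fix $A=A(n,z_*)$ such that, for large $j$,
$$(\partial_t-\mathcal A)\varepsilon\ge-\varepsilon^2,\qquad\partial_\nu\varepsilon\ge c(\rho)>0. \tag{19}$$
We will choose $|t_0|$ large, then $\rho$ large, and then let $j\to\infty$. The symbol $o(1)$ refers to this last limit.

*A space-time pinching ratio.* Let $e_0$ be the time direction, and put
$$\mathbf Q=D^2_{x,t}v/V+\varepsilon\,e_0\otimes e_0 .$$
The Schur complement of $Q$ in $\mathbf Q$ is $\varepsilon+\dot V/V$. By (5) it is at least $\varepsilon/2$ for large $j$, so $\mathbf Q>0$. For a spatial unit vector $e$ put
$$\hat\omega=\mathbf Q^{-1}(e,e)=\omega+\frac{Q^{-1}(e,g)^2}{\varepsilon+\dot V/V}.$$
This extends continuously, with value $\omega$, to $t=t_0$ and to $|x|=\rho$.

By (17), for $|t_0|$ and then $\rho$ large, the values of $\hat\omega-\chi$ on these two sets are smaller than its value at $(x_j,-1)$ for a suitable $e$. So the maximum over $(x,t,e)$ is attained with $t>t_0$ and $|x|<\rho$, and there $\hat\omega\to\infty$. All computations below are made at this maximum.

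By maximality in $e$, the vector $\Xi=\mathbf Q^{-1}e$ has the form $\hat\omega e+\kappa e_0$. Since $\hat\omega=\mathbf Q(\Xi,\Xi)\ge\varepsilon\kappa^2/2$, we have $\kappa=o(\hat\omega)$. The equation $\mathbf Q\Xi=e$ reads
$$\hat\omega Qe+\kappa g=e,\qquad\hat\omega\,g\cdot e+(g_0+\varepsilon)\kappa=0. \tag{20}$$
Hence $Qe\to0$, and $e$ approaches the directions in which the limit is constant. By smooth convergence,
$$g\cdot e=o(1),\qquad\partial_\Xi V_t=o(\hat\omega),\qquad\partial_\Xi a=o(\hat\omega), \tag{21}$$
the last relation holding on the free boundary.

*The maximum is not on the free boundary.* Suppose it is. By (20), $\partial_\Xi p=Ve$. By (2), $a\,\partial_\Xi v=Ve\cdot\nu$, and also $\partial_\Xi v=\hat\omega\,e\cdot\nu+\kappa V$. Since $a$ is bounded below, $e\cdot\nu=O(|\kappa|/\hat\omega)$. Now (3), (19) and (21) give
$$\partial_\nu\hat\omega=V-\frac2a(e\cdot\nu)\,\partial_\Xi a-\kappa^2\partial_\nu\varepsilon\le V+o(|\kappa|)-c\kappa^2\le V+o(1).$$
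By (18), $\partial_\nu(\hat\omega-\chi)<0$, which is impossible at a maximum.

*The maximum is not interior.* Take $e_1=e$ and put $\Gamma_k=\mathbf Q(\partial_k\Xi,\partial_k\Xi)$ for $1\le k\le n$. Then
$$(\partial_t-\mathcal A)\hat\omega=-\kappa^2(\partial_t-\mathcal A)\varepsilon-2\sum_k\Gamma_k .$$
With the symmetric space-time matrix $M=\partial_\Xi D^2_{x,t}v/V$ we have
$$\begin{aligned}\mathbf Q\,\partial_k\Xi&=-Me_k+g_ke-\kappa(\varepsilon g_k+\partial_k\varepsilon)e_0,\\ M(\Xi,e_0)&=g_0\hat\omega-\partial_t\hat\omega-\kappa^2(\varepsilon g_0+\partial_t\varepsilon).\end{aligned} \tag{22}$$
By (20), the spatial trace of $M$ is $\partial_\Xi V/V=-\varepsilon\kappa$. So $\sum_ke_k\cdot\mathbf Q\,\partial_k\Xi=\varepsilon\kappa+g_1$, and Cauchy–Schwarz gives
$$|\varepsilon\kappa+g_1|\le\big(Q(e,e)\,\Gamma_1\big)^{1/2}+\Big(\sum_{k>1}\Gamma_k\Big)^{1/2}.$$
Together with (19) and (21), this yields
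$$(\partial_t-\mathcal A)\hat\omega\le-(2-o(1))\,\Gamma_1-\tfrac12\varepsilon^2\kappa^2+o(1). \tag{23}$$

Suppose first that $|t|\ge|t_0|/\Lambda$ or $|x|\ge\rho/2$. For large $\rho$, one of the last two terms in the first inequality of (18) is then at least $z_*$. So $|t|(\partial_t-\mathcal A)\chi\ge2\alpha-o(1)$. With (23), this contradicts $(\partial_t-\mathcal A)(\hat\omega-\chi)\ge0$.

In the remaining case, for large $\rho$, we have $|t|\varepsilon\le\alpha/4$ and $|\nabla\varepsilon|\le3\varepsilon/\rho$, and $\partial_t\varepsilon$ is bounded. We use
$$\Gamma_1\ge-2\,e_0\cdot\mathbf Q\,\partial_1\Xi-\mathbf Q(e_0,e_0),\qquad\hat\omega\,M(e,e_0)=M(\Xi,e_0)-\kappa M(e_0,e_0).$$
By (21) and (22), these give
$$\Gamma_1\ge g_0-\varepsilon-\frac{2\,\partial_t\hat\omega}{\hat\omega}-\frac{6\varepsilon|\kappa|}\rho-o(|\kappa|).$$
Insert this in (23), and absorb the terms linear in $\kappa$ into $-\frac12\varepsilon^2\kappa^2$. For large $\rho$ we obtain
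$$(1-\eta_j)\,\partial_t\hat\omega-\mathcal A\hat\omega\le-2g_0+\frac\alpha{|t|}+o(1),\qquad\eta_j=\frac{4-o(1)}{\hat\omega}\to0 .$$
At the maximum, the left side is at least $(1-\eta_j)\partial_t\chi-\mathcal A\chi$. By (18), this is at least $-2g_0+2\alpha/|t|-o(1)$. This contradiction proves the criterion, and with it the sharp estimate. ∎

We close by noting that the radial compact profile is unique [5]. So if all compact profiles in at most $n$ variables are radial, the whole rescaled flow converges smoothly to it.
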